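\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\tb}{\mathbf t}
\newcommand{\sbf}{\mathbf s}
\newcommand{\e}{\mathrm e}
\newcommand{\CP}{\mathcal P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CTC}{\mathcal{TC}}
\newcommand{\CTS}{\mathcal{TS}}

\begin{document}

\title[Gaussian cubature for the $A_d$ lattice]
{A short proof of the Gaussian cubature and interpolation theorems for the $A_d$ lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu proved that the common zeros of the Chebyshev polynomials of the second kind of type $A_d$ are the nodes of a Gaussian cubature formula. We give a short, self-contained proof for every dimension and degree. The formula is an average of $d+1$ product trapezoidal rules, and its exactness follows by summing geometric series. The common zeros are the points at which a Toeplitz matrix loses rank, which happens exactly when a certain polynomial of one variable divides a binomial. The same point sets give a short proof of the compact formulas for trigonometric interpolation on the simplex, with Lebesgue constants at most $(d+1)(3+\log n)^d$.
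\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In one variable, the Gauss--Chebyshev quadrature is the trapezoidal rule on the circle written in the variable $\cos\theta$. Its nodes come from roots of unity, and its degree of precision is found by summing a geometric series. In $d$ variables, a cubature formula of degree $2n-1$ needs at least $\binom{n+d-1}{d}$ nodes, and it is called Gaussian if it has that many. Such formulas seldom exist; see \cite{XuBook} for the subject. The first family was found in \cite{BSX}. The second is due to Li and Xu \cite{LX}, following their work with Sun \cite{LSX} on $d=2$. Its nodes are the common zeros of the Chebyshev polynomials of the second kind of type $A_d$, which go back to Koornwinder \cite{K}; see also \cite{Be}.

Our purpose is to prove this result, \cite[Theorems 5.7 and 5.8]{LX}, by arguments in one variable. It is Theorem \ref{thm:main} below. We also prove the other principal result of that paper, the interpolation theorem on the simplex \cite[Theorems 4.6--4.8]{LX}, which is Theorem \ref{thm:interp} below. Neither proof relies on a result from the papers cited here.

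The proof in \cite{LX} starts from Fourier analysis on a lattice tiling. It classifies the faces of the fundamental domain and their congruences, and then folds the resulting cubature onto a simplex. The polynomials are checked to vanish at the nodes, and the general theory of common zeros excludes other zeros. Moody and Patera \cite{MP} work on a torus and treat all compact simple Lie groups, using characters, elements of finite order and Steinberg's Jacobian formula. Van Diejen and Emsiz \cite{DE} recover cubature rules of this type from the discrete orthogonality of Hall--Littlewood polynomials. The principle that averaging over a finite subgroup of a torus integrates low frequencies exactly is common to \cite{LX,MP}, see also \cite{MK}, and we use it as well.

The simplification comes from two observations. First, the subgroup in question is a union of $d+1$ product grids. Each grid makes errors from degree $m$ on, but below degree $2m$ these errors are powers of $(d+1)$-th roots of unity and cancel. Second, the Chebyshev polynomials of degree $n$ are the maximal minors of the matrix of multiplication by one polynomial $p$ of degree $d+1$. A linear relation among its rows says precisely that $p$ divides a binomial. This finds all complex common zeros, with both inclusions in one step. No tiling, root system, recurrence relation, discrete orthogonality relation or general theorem on zeros is needed.

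Several ingredients are known. The description by minors is the dual Jacobi--Trudi identity. It was noted for these polynomials by Alexandersson and Shapiro \cite{AS}, who also describe the common zeros as a locus of deficient rank, and it was verified for $d=2$ by Xu \cite{Xu} through three-term relations. Distinct numbers with equal $m$-th powers also describe the fusion rings of Gepner \cite{G}. Rietsch \cite[Section 3]{R} proves such a description for the zeros of consecutive complete symmetric functions, by recursions and divided differences. We read it off from the left kernel of the matrix instead. Finally, the kernel $\Phi$ in Section 3 and its splitting into $d+1$ products come from \cite{LX}. Here its interpolation property is verified by a telescoping sum.

Section 2 introduces the product grids and proves the cubature on the torus. Section 3 treats interpolation. Section 4, which does not depend on Section 3, contains the theorem on zeros and Gaussian cubature.

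\section{Discrete Fourier analysis on the torus}

\subsection{Homogeneous coordinates and point sets}
Fix $d\ge1$ and put $N=d+1$. Homogeneous coordinates are the vectors $\tb\in\RR^N$ with $t_1+\dots+t_N=0$. The substitution $u_j=\e^{2\pi i t_j}$ maps them onto the torus
\[
 \TT=\{u\in\CC^N:\ |u_1|=\dots=|u_N|=1,\ u_1\cdots u_N=1\},
\]
and we regard functions of $u$ also as functions of $\tb$. The invariant probability measure on $\TT$ is $du=dt_1\cdots dt_d$.

Let $P_k$ be the space of restrictions to $\TT$ of polynomials of degree at most $k$ in each $u_j$. Since $u_1\cdots u_N=1$, it is spanned by the monomials $u^a$ with $\min_j a_j=0$ and $\max_j a_j\le k$. Monomials with $\min_j a_j=0$ are called \emph{reduced}. They are distinct characters of $\TT$, hence orthonormal.

For $m\ge1$ consider the subgroup
\[
 G_m=\{g\in\TT:\ g_1^m=\dots=g_N^m\}.
\]
The common value $\omega=g_j^m$ satisfies $\omega^N=1$. Conversely, if $\omega^N=1$ and $d$ coordinates of $g\in\TT$ are $m$-th roots of $\omega$, then so is the remaining one, because $\omega^{-d}=\omega$. Therefore, for any fixed $j$,
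\begin{equation}\label{grid}
 \sum_{g\in G_m}\ \prod_{l\ne j}F_l(g_l)
 =\sum_{\omega^N=1}\ \prod_{l\ne j}\ \sum_{\gamma^m=\omega}F_l(\gamma)
\end{equation}
for arbitrary functions $F_l$ of one variable. In particular, $|G_m|=Nm^d$.

The fundamental simplex and its equally spaced points are
\[
 \triangle=\{\tb:\ t_1\ge\dots\ge t_N\ge t_1-1\},\qquad
 X_m=\{\tb\in\triangle:\ m(t_j-t_l)\in\ZZ\ \text{for all } j,l\}.
\]
Let $X_m^\circ$ consist of the points of $X_m$ interior to $\triangle$. In \cite{LX} these points are written $\mathbf j/(Nm)$, with $\mathbf j\in\Lambda_m$ and $\mathbf j\in\Lambda_m^\circ$ respectively.

\begin{lem}\label{lem:simplex}
The map $\tb\mapsto u$ is a bijection from $\triangle$ onto the orbits of the permutation group $S_N$ in $\TT$. The interior corresponds to points with distinct coordinates, and $X_m$ corresponds to $G_m$. Moreover, $|X_m|=\binom{m+d}{d}$ and $|X_m^\circ|=\binom{m-1}{d}$.
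\end{lem}

\begin{proof}
Given $u\in\TT$, list the real numbers $\tau$ with $\e^{2\pi i\tau}\in\{u_1,\dots,u_N\}$, with multiplicity, in a two-sided nonincreasing sequence. Then $\tau_{k+N}=\tau_k-1$. A point of $\triangle$ over the orbit of $u$ is a block of $N$ consecutive terms with sum zero. The block sums are integers and drop by one at each shift, so there is exactly one such block.

A point of $\triangle$ is determined by its gaps $t_1-t_2,\dots,t_d-t_N,\ t_N-t_1+1$, which are arbitrary nonnegative numbers with sum one. The $u_j$ are distinct exactly when all gaps are positive, and $u\in G_m$ exactly when all gaps are multiples of $1/m$. Counting the ways to write $m$ as a sum of $N$ nonnegative, or positive, integers finishes the proof.
\end{proof}

\subsection{Cubature on the torus}

\begin{thm}\label{thm:trap}
For every $F\in P_{2m-1}$,
\begin{equation}\label{trap}
 \int_\TT F\,du=\frac1{Nm^d}\sum_{g\in G_m}F(g).
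\end{equation}
\end{thm}

\begin{proof}
Take $F=u^a$ with $0\le a_l<2m$ for all $l$ and $a_j=0$ for some $j$, and apply \eqref{grid}. The sum $\sum_{\gamma^m=\omega}\gamma^b$ is $m\omega^{b/m}$ if $m$ divides $b$, and is zero otherwise. So the right side of \eqref{trap} vanishes unless every $a_l$ is $0$ or $m$. In that case it equals $N^{-1}\sum_{\omega^N=1}\omega^r$, where $r\le d$ is the number of exponents equal to $m$, and this vanishes unless $r=0$. Thus both sides are $1$ if $a=0$ and $0$ otherwise.
\end{proof}

\section{Interpolation on the simplex}

\subsection{The interpolation kernel}
Fix $n\ge1$, let $D(v)=1+v+\dots+v^{n-1}$, and define
\[
 \Phi(u)=\frac1{Nn^d}\sum_{j=1}^N u_1\cdots u_{j-1}\prod_{l\ne j}D(u_l),
 \qquad
 \Theta_n(\tb)=\prod_{l=1}^N\frac{\sin\pi nt_l}{\sin\pi t_l}.
\]
Quotients $u/g$ are taken coordinatewise.

\begin{lem}\label{lem:kernel}
The function $\Phi$ has the following properties.
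\begin{enumerate}
\item[(i)] It equals $1$ at $(1,\dots,1)$ and $0$ at all other points of $G_n$.
\item[(ii)] $\sum_{g\in G_n}|\Phi(u/g)|\le N(3+\log n)^d$ for all $u\in\TT$.
\item[(iii)] $Nn^d\Phi$ is the sum of the reduced monomials in $P_n$ in which no exponent $n$ comes after an exponent $0$. Those without an exponent $n$ add up to $\Theta_n-\Theta_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $g\in G_n$ with $g_j^n=\omega$. Since $\omega-1=(g_j-1)D(g_j)$ for every $j$,
\[
 (\omega-1)Nn^d\,\Phi(g)=\prod_{l=1}^N D(g_l)\ \sum_{j=1}^N g_1\cdots g_{j-1}(g_j-1)=0,
\]
as the sum telescopes to $g_1\cdots g_N-1$. This settles $\omega\ne1$. If $\omega=1$, then $D(g_l)$ is $n$ for $g_l=1$ and $0$ otherwise. A point $g\ne(1,\dots,1)$ has at least two coordinates different from $1$, and (i) follows.

(ii) We have $|D(\e^{2\pi i\theta})|\le\min\{n,1/(2|\theta|)\}$ for $|\theta|\le1/2$. Hence the sum of $|D|$ over any $n$ equally spaced points of the circle is at most $2n+2\sum_{k=1}^{n}n/(2k)\le n(3+\log n)$. Apply \eqref{grid} to the modulus of each of the $N$ terms of $\Phi$.

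(iii) The $j$-th term collects the monomials of the stated kind whose first zero exponent is in position $j$. The reduced monomials in $P_{n-1}$ add up to $\prod_lD(u_l)-\prod_l(D(u_l)-1)$, which is $\Theta_n-\Theta_{n-1}$ because $\sum_l t_l=0$.
\end{proof}

Define the projections
\[
 \CP^+F(u)=\frac1{N!}\sum_{\sigma\in S_N}F(u\sigma),\qquad
 \CP^-F(u)=\frac1{N!}\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)F(u\sigma).
\]
The symmetric kernel $\Phi^*=\CP^+\Phi$ inherits (i) and (ii). By (iii), a reduced monomial with $r$ exponents $0$ and $r'$ exponents $n$ has coefficient $1/\binom{r+r'}{r}$ in $Nn^d\Phi^*$. These are the boundary weights of \cite{LX}. Conjugation replaces $a_l$ by $\max_j a_j-a_l$ and preserves them, so $\Phi^*$ is real.

In a random ordering of the indices, a given set $I\not\ni j$ is the set of predecessors of $j$ with probability $\beta_I=|I|!\,(d-|I|)!/N!$. Averaging the definition of $\Phi$ therefore gives
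\[
 Nn^d\Phi^*=\sum_{j=1}^N\Big(\prod_{l\ne j}\frac{\sin\pi nt_l}{\sin\pi t_l}\Big)
 \e^{-\pi int_j}\sum_{I\not\ni j}\beta_I\,\e^{\pi i(t_j+2\sum_{l\in I}t_l)} .
\]
The inner sum is real, since replacing $I$ by its complement in $\{l:l\ne j\}$ negates the exponent. Taking real parts yields the compact formula
\begin{equation}\label{compact}
 \Phi^*(\tb)=\frac1{Nn^d}\sum_{j=1}^N\Big(\prod_{l\ne j}\frac{\sin\pi nt_l}{\sin\pi t_l}\Big)
 \cos\pi nt_j\sum_{I\not\ni j}\beta_I\cos\pi\Big(t_j+2\sum_{l\in I}t_l\Big).
\end{equation}

\subsection{Interpolation by generalized cosines and sines}
Let $\CTC_n=\CP^+P_n$ and $\CTS_n=\CP^-P_{n-1}$. They have as bases the generalized cosines $\CP^+u^a$ with $n\ge a_1\ge\dots\ge a_N=0$ and the generalized sines $\CP^-u^a$ with $n>a_1>\dots>a_N=0$. Their dimensions are thus $|X_n|$ and $|X_n^\circ|$. For $\sbf\in X_n$, let $\lambda_\sbf$ be the size of the corresponding orbit in $G_n$. It is $N!$ divided by the factorials of the multiplicities among the numbers $\e^{2\pi is_j}$.

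\begin{thm}\label{thm:interp}
For $f\in C(\triangle)$ there is a unique $\CL_n^*f\in\CTC_n$ that agrees with $f$ on $X_n$, and a unique $\CL_nf\in\CTS_n$ that agrees with $f$ on $X_n^\circ$. They are
\begin{align*}
 \CL_n^*f(\tb)&=\sum_{\sbf\in X_n}f(\sbf)\,\lambda_\sbf\,\CP^+_\tb\,\Phi^*(\tb-\sbf),\\
 \CL_nf(\tb)&=\frac{d!}{n^d}\sum_{\sbf\in X_n^\circ}f(\sbf)\,
   \CP^-_\tb\big[\Theta_n(\tb-\sbf)-\Theta_{n-1}(\tb-\sbf)\big],
\end{align*}
with $\Phi^*$ as in \eqref{compact} and the projections acting on $\tb$. Both operators have norm at most $(d+1)(3+\log n)^d$ on $C(\triangle)$.
\end{thm}

\begin{proof}
Extend the values on $X_n$ to a symmetric function $f$ on $G_n$. Then $\sum_{g\in G_n}f(g)\Phi^*(u/g)$ is a symmetric element of $P_n$. It interpolates by (i) and obeys the bound by (ii). Grouping the $g$ into orbits gives the first formula.

Next extend the values on $X_n^\circ$ to an antisymmetric function $f$ on $G_n$, zero at points with a repeated coordinate. Again $\sum_gf(g)\Phi(u/g)$ interpolates and obeys the bound. If $a_j=0$ and $a_l=n$, then exchanging $g_j$ and $g_l$ preserves $g^{-a}$ and negates $f(g)$, so $\sum_gf(g)g^{-a}=0$. By (iii) we may therefore replace $\Phi$ by the symmetric function $(\Theta_n-\Theta_{n-1})/(Nn^d)\in P_{n-1}$. The sum then lies in $\CTS_n$, and grouping into orbits gives the second formula.

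In both cases arbitrary data can be interpolated from a space whose dimension is the number of nodes, which implies uniqueness.
\end{proof}

\section{Generalized Chebyshev polynomials and their zeros}

\subsection{The weight function and the polynomials}
For $z\in\CC^d$, put $z_0=z_N=1$ and
\begin{equation}\label{p}
 p_z(\zeta)=\sum_{k=0}^N(-1)^k\binom Nk z_k\,\zeta^{N-k}=\prod_{j=1}^N(\zeta-u_j).
\end{equation}
This identifies $z$ with an unordered $N$-tuple of complex numbers with product one. Each $z_k$ is a normalized elementary symmetric function of $u$, so it has degree one in each $u_j$. For $u\in\TT$ we have $\overline{z_k}=z_{N-k}$, and we use the real coordinates
\[
 x_k=\frac{z_k+z_{N-k}}2,\quad x_{N-k}=\frac{z_k-z_{N-k}}{2i}\quad(1\le k<N/2),
\]
together with $x_{N/2}=z_{N/2}/\sqrt2$ if $N$ is even. The spaces $\Pi_n^d$ of complex polynomials of total degree at most $n$ in $x$ and in $z$ coincide. By Lemma \ref{lem:simplex}, $\tb\mapsto x$ is injective on $\triangle$. Denote its image by $\Delta^*$, and define
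\[
 w(x)=\prod_{j<l}\sin^2\pi(t_j-t_l),\qquad V(u)=\prod_{j<l}(u_j-u_l)=\det\big(u_j^{N-l}\big).
\]
Since $\bar u_j=1/u_j$ and $u_1\cdots u_N=1$ on $\TT$,
\begin{equation}\label{V}
 2^{dN}w=|V|^2=\prod_{j\ne l}(u_j-u_l)\in P_{2d}.
\end{equation}

\begin{lem}\label{lem:measure}
Let $c_{1/2}=2^{d^2/2}\prod_{k=1}^d\pi^{-1}\binom Nk$. For continuous $f$,
\begin{equation}\label{measure}
 c_{1/2}\int_{\Delta^*}f\,w^{1/2}\,dx=\frac1{N!}\int_\TT f\,|V|^2\,du .
\end{equation}
Both sides equal one for $f=1$.
\end{lem}

\begin{proof}
Differentiating $p_z(u_j)=0$ for $1\le j\le d$ gives
\[
 \sum_{k=1}^d(-1)^k u_j^{N-k}\binom Nk\,dz_k=-2\pi i\,u_j\,p_z'(u_j)\,dt_j .
\]
Take determinants and absolute values, with $V_0=\prod_{j<l\le d}|u_j-u_l|$. The matrix $(u_j^{N-k})$ contributes $V_0$, and the right side contributes $(2\pi)^dV_0|V|$. Since $|\det\partial x/\partial z|=2^{-d/2}$, in the interior of $\triangle$ we get
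\[
 dx=2^{-d/2}(2\pi)^d\,|V|\prod_{k=1}^d\binom Nk^{-1}dt_1\cdots dt_d.
\]
By \eqref{V}, this says $c_{1/2}w^{1/2}dx=|V|^2dt_1\cdots dt_d$, and \eqref{measure} follows from Lemma \ref{lem:simplex}. Finally, $V$ is a signed sum of $N!$ orthonormal monomials, so $\int_\TT|V|^2du=N!$.
\end{proof}

Thus $c_{1/2}$ is the reciprocal of the mass of $w^{1/2}$, which is also its definition in \cite{LX}. The closed form printed there has an extra factor $(d+1)^{-1/2}$.

For $\alpha\in\NN_0^d$, define $a_1>\dots>a_N=0$ by $a_l-a_{l+1}=\alpha_l+1$, so that $a_1=|\alpha|+d$. The Chebyshev polynomial of the second kind is the quotient of generalized sines
\[
 U_\alpha=\det\big(u_j^{a_l}\big)\big/V(u).
\]
Fix $n\ge1$ and put $m=n+d$. The polynomials
\begin{equation}\label{rows}
 p_z,\ \zeta p_z,\ \dots,\ \zeta^{n-1}p_z
\end{equation}
have degree at most $m$. Let $M(z)$ be the $n\times(m-1)$ Toeplitz matrix whose rows are their coefficients of $\zeta,\zeta^2,\dots,\zeta^{m-1}$. The coefficients of $1$ and $\zeta^m$ are left out.

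\begin{lem}\label{lem:minors}
Up to constant signs, the $U_\alpha$ with $|\alpha|=n$ are exactly the $n\times n$ minors of $M(z)$.
\end{lem}

\begin{proof}
Consider the $m+1$ polynomials consisting of $\zeta^{a_1},\dots,\zeta^{a_N}$ and \eqref{rows}. Let $\delta$ be their determinant in the basis $1,\zeta,\dots,\zeta^m$. As $a_1=m$ and $a_N=0$, this is, up to sign, the minor of $M(z)$ that omits columns $a_2,\dots,a_d$. Every maximal minor arises from exactly one $\alpha$.

Now map a polynomial of degree at most $m$ to its values at $u_1,\dots,u_N$, followed by its coefficients of $\zeta^N,\dots,\zeta^m$. In the monomial basis this map is block triangular, with determinant $\pm V$. The polynomials \eqref{rows} vanish at the $u_j$ and are monic of degrees $N,\dots,m$. So the images of our $m+1$ polynomials have determinant $\pm\det(u_j^{a_l})$. Hence $\det(u_j^{a_l})=\pm V\delta$.
\end{proof}

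In particular $U_\alpha\in\Pi_{|\alpha|}^d$. The numerators of different $U_\alpha$ involve disjoint sets of $N!$ reduced monomials, so the $U_\alpha$ are orthonormal with respect to \eqref{measure}. By dimension, those with $|\alpha|\le n$ form a basis of $\Pi_n^d$. They are therefore the orthogonal polynomials for $w^{1/2}$.

\subsection{Common zeros and Gaussian cubature}
Let $Y_m^\circ\subset\Delta^*$ be the image of $X_m^\circ$. By Lemma \ref{lem:simplex}, it corresponds to the orbits of points of $G_m$ with distinct coordinates, and
\[
 |Y_{n+d}^\circ|=\binom{n+d-1}{d}=\dim\Pi_{n-1}^d .
\]

\begin{thm}\label{thm:main}
Let $d,n\ge1$.
\begin{enumerate}
\item[(i)] The variety in $\CC^d$ of the ideal $\langle U_\alpha:|\alpha|=n\rangle$ is $Y_{n+d}^\circ$.
\item[(ii)] These points are the nodes of the Gaussian cubature formula
\begin{equation}\label{gauss}
 c_{1/2}\int_{\Delta^*}f\,w^{1/2}\,dx
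 =\frac{2^{d(d+1)}}{(d+1)(n+d)^d}\sum_{y\in Y_{n+d}^\circ}w(y)f(y),
 \qquad f\in\Pi_{2n-1}^d .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $m=n+d$.

(i) By Lemma \ref{lem:minors}, $z$ is a common zero if and only if the rows of $M(z)$ are linearly dependent. This means that $qp_z=A\zeta^m+B$ for some nonzero polynomial $q$ of degree less than $n$. Neither $A$ nor $B$ can vanish, because $p_z$ has a nonzero root. So the condition is that $p_z$ divides $\zeta^m-\omega$ for some $\omega\ne0$; the quotient then automatically has degree $n-1$. Equivalently, $u_1,\dots,u_N$ are distinct and have the same $m$-th power. Their product being one, they then have modulus one. These are exactly the points of $G_m$ with distinct coordinates.

(ii) Since $z_k\in P_1$, we have $f\in P_{2n-1}$, and so $f|V|^2\in P_{2m-1}$ by \eqref{V}. Lemma \ref{lem:measure} and Theorem \ref{thm:trap} give
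\[
 c_{1/2}\int_{\Delta^*}f\,w^{1/2}\,dx=\frac1{N!\,Nm^d}\sum_{g\in G_m}\big(f|V|^2\big)(g).
\]
Points with a repeated coordinate contribute zero. The others form orbits of size $N!$, one for each $y\in Y_m^\circ$, on which $|V|^2=2^{dN}w(y)$. This is \eqref{gauss}, and it has $\dim\Pi_{n-1}^d$ nodes.
\end{proof}

If $q\in\Pi_{n-1}^d$ vanishes at the nodes of any formula of degree $2n-1$, then $\int_{\Delta^*}|q|^2w^{1/2}dx=0$ and $q=0$. Hence no such formula has fewer nodes than \eqref{gauss}, and interpolation from $\Pi_{n-1}^d$ on $Y_{n+d}^\circ$ has a unique solution. Applying Theorem \ref{thm:trap} with $m=n$ and without the factor $|V|^2$ gives in the same way the Lobatto type formula of \cite{LX} for the normalized weight $w^{-1/2}$, with weights $\lambda_\sbf/(Nn^d)$ at the images of the points $\sbf\in X_n$.

\end{document}
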